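\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}

\title[A short proof of the finite-order answer to a problem of Erd\H{o}s]
{A short proof of the finite-order answer to a problem of Erd\H{o}s on maximum modulus points}
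\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pardo-Sim\'on and Sixsmith recently constructed an entire function of finite order, in the Eremenko--Lyubich class $\B$, whose number of maximum modulus points on the circle $|z|=r$ is unbounded as $r\to\infty$. We give a short and elementary proof of their theorem. Our function is a limit of polynomials in an exponential, built by repeated composition, and the only tools needed are the theorems of Brouwer and Montel. The proof also shows that the order can be taken to be at most one.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be an entire function, and let $M(r,f):=\max_{|z|=r}|f(z)|$. A point $z$ with $|f(z)|=M(|z|,f)$ is a \emph{maximum modulus point} of $f$. Unless $f$ is a monomial, each circle about the origin carries only finitely many of these points, and we count them by
\[
v_f(r):=\#\{z\in\C\colon |z|=r \text{ and } |f(z)|=M(r,f)\}.
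\]
The following problem is recorded in \cite[Problem 2.16]{Hayman}; see \cite{GP} for its history.

\medskip
\noindent\textbf{Question (Erd\H{o}s, 1964).} Is there a non-monomial entire function $f$ such that
\begin{enumerate}[(1)]
\item $\limsup_{r\to\infty}v_f(r)=\infty$?
\item $\liminf_{r\to\infty}v_f(r)=\infty$?
\end{enumerate}
\medskip

Herzog and Piranian \cite{HP} gave an example for (1) in 1968, with no information on its growth or its singular values. Gl\"ucksam and Pardo-Sim\'on \cite{GP} proved an approximate version of (2), but a recent preprint of Li \cite{Li} shows that the answer to (2) itself is negative.

The \emph{order} of $f$ is $\limsup_{r\to\infty}\log\log M(r,f)/\log r$. A value $w\in\C$ is \emph{regular} for $f$ if it lies in an open disc $D$ such that $f$ maps every component of $f^{-1}(D)$ conformally onto $D$, and \emph{singular} otherwise; see \cite[Section 2]{RS}. A transcendental entire function is in the \emph{Eremenko--Lyubich class} $\B$ if its singular values form a bounded set.

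Pardo-Sim\'on and Sixsmith \cite[Theorem 1.1]{PS} proved that (1) holds for some $f\in\B$ of finite order. They design a tract with tunnels, chambers and gates, and control its conformal map by means of Ahlfors' distortion theorem, the hyperbolic metric and harmonic measure. They then pass to an entire function by an approximation theorem of Rempe \cite{Rempe}. We prove their result without any of these tools, and in a slightly sharper form.

\begin{theorem}\label{th:main}
Let $\varphi\colon[0,\infty)\to\R$ be continuous, with $\varphi(r)>r$ for all $r$ and $\varphi(r)/r\to\infty$ as $r\to\infty$. Then there is a transcendental entire function $f$, with all its singular values in the closed unit disc, such that $\log M(r,f)\le\varphi(r)$ for all $r\geq0$ and
\[
\limsup_{r\to\infty}v_f(r)=\infty.
\]
In particular, the choice $\varphi(r)=1+r\log(e+r)$ gives such a function $f\in\B$ of order at most one.
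\end{theorem}

The proof rests on the fact that $g(z/N)^N\to e^z$ as $N\to\infty$, for every entire function $g(z)=1+z+O(z^2)$. Suppose that $p$ is a polynomial, and replace $p(e^z)$ by $p(g(z/N)^N)$. For large $N$, this changes little on a given disc. On the circle $|z|=Nr$, however, the new function is largest roughly where $g(z/N)$ is. If the singular values of $g$ lie in the open unit disc, then the $N$-th power sends them close to $0$, so they do no harm. We repeat this step with explicit functions $g$ whose moduli have more and more peaks of adjustable height on a circle. A fixed point argument then makes the heights equal.

From \cite{PS} we keep the plan of letting several parts of a circle compete for the maximum, and of forcing a tie by a topological argument followed by compactness. The control of singular values through composition is modelled on Poincar\'e functions of polynomials; see \cite[Proposition 3.2]{MP} and \cite[Section 3]{ER}. Infinite compositions of varying maps appear in \cite{Kojima}, and are used to prescribe singular values in \cite{BocThaler}. A perturbation of $z^n$ related to our polynomials \eqref{eq:E} is used, for a single circle, in an example in \cite{Li}.

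\begin{remark}
The paper \cite{PS} also contains a separate interpolation theorem for maximum modulus sets \cite[Theorem 1.2]{PS}. That result is not needed for Erd\H{o}s' question, and we do not reprove it.
\end{remark}

\subsection*{Notation}
We write $\D$ for the open unit disc, $\T$ for the unit circle, and $\log^+x:=\log\max\{1,x\}$. The variable $\zeta$ always ranges over $\T$. For $n\in\N=\{1,2,\ldots\}$, we use the simplex and the closed arcs
\[
\Delta_n:=\Big\{t\in[0,1]^n\colon \sum_{j=1}^n t_j=1\Big\},
\qquad
A_{n,j}:=\{e^{i\theta}\colon|\theta-2\pi j/n|\le\pi/n\},\quad 1\le j\le n.
\]
These $n$ arcs cover $\T$, and no point lies in more than two of them.

\section{Background to the construction}

We use two classical results. By \emph{Brouwer's theorem}, a continuous self-map of a non-empty compact convex subset of $\R^m$ has a fixed point. By \emph{Montel's theorem}, if a sequence of holomorphic functions on a domain is locally uniformly bounded, or omits a fixed disc, then a subsequence converges locally uniformly, either to a holomorphic function or to $\infty$.

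We begin with the functions from which $f$ is built.

\begin{definition}
A polynomial $p$ is \emph{admissible} if $p(1)=1$, and $|p(w)|<1$ whenever $wp'(w)=0$. In this case $p'(1)\neq0$, and we set
\[
\widehat p(z):=p\big(e^{z/p'(1)}\big)=1+z+O(z^2).
\]
An \emph{admissible family} over a compact metric space $X$ is a family $(p_t)_{t\in X}$ of admissible polynomials, all of the same degree, whose coefficients are continuous in $t$.
\end{definition}

Let $(p_t)$ be an admissible family of degree $d$. By compactness, its coefficients are bounded, while the leading coefficient and $p_t'(1)$ are bounded away from zero. Hence there is a constant $C$ such that
\begin{equation}\label{eq:size}
\big|\log^+|p_t(w)|-d\log^+|w|\big|\le C\qquad\text{for all } w\in\C,\ t\in X.
\end{equation}
Moreover, there is a constant $B$ such that
\begin{equation}\label{eq:type}
\log^+|\widehat p_t(z)|\le B|z|\qquad\text{for all } z\in\C,\ t\in X.
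\end{equation}
For $|z|\geq1$ this follows from \eqref{eq:size}, and for $|z|\le1$ it follows from the expansion $\widehat p_t(z)=1+z+O(z^2)$, which is uniform in $t$.

The next lemma, a standard normal families argument, will place our function in $\B$.

\begin{lemma}\label{lem:limit}
Suppose that $p_n$ are admissible polynomials and that $\widehat p_n$ converges locally uniformly to an entire function $f$. Then all singular values of $f$ lie in $\overline\D$.
\end{lemma}

\begin{proof}
Since $f(0)=f'(0)=1$, there is a closed disc $U$ on which $|f|<1$. Let $D$ be an open disc disjoint from $\overline\D$, and let $z_0\in f^{-1}(D)$. For large $n$, we have $|\widehat p_n|<1$ on $U$, and $w_n:=\widehat p_n(z_0)\in D$.

As $D$ contains no critical value of $p_n$, there is a branch of $p_n^{-1}$ on $D$ that sends $w_n$ to $e^{z_0/p_n'(1)}$. This branch omits $0$, because $p_n(0)\notin D$. Taking a suitable logarithm and multiplying by $p_n'(1)$, we obtain a holomorphic map $\psi_n\colon D\to\C$ with $\widehat p_n\circ\psi_n=\mathrm{id}$ and $\psi_n(w_n)=z_0$.

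The maps $\psi_n$ omit $U$, and $w_n\to f(z_0)\in D$. So, by Montel's theorem, a subsequence converges to a holomorphic map $\psi\colon D\to\C$ with $f\circ\psi=\mathrm{id}$ and $\psi(f(z_0))=z_0$. The domain $\psi(D)=\{z\in f^{-1}(D)\colon\psi(f(z))=z\}$ is both open and closed in $f^{-1}(D)$. It is therefore the component of $f^{-1}(D)$ containing $z_0$, and $f$ maps it conformally onto $D$.
\end{proof}

We now turn to the mechanism that produces ties. For a continuous function $u\colon\T\to\R$, put
\[
\delta_{n,j}(u):=\max_{\T}u-\max_{A_{n,j}}u\geq0.
\]
This quantity vanishes exactly when $A_{n,j}$ contains a maximum point of $u$. It changes by at most $2\varepsilon$ if $u$ is changed uniformly by at most $\varepsilon$.

\begin{definition}
Let $X$ be a compact metric space, let $\tau=(\tau_1,\ldots,\tau_n)\colon X\to\Delta_n$ be continuous, and let $u_t(\zeta)$ be a real continuous function of $(t,\zeta)\in X\times\T$. We say that $\tau$ \emph{steers} $u_t$ if, for all $t\in X$ and $1\le j\le n$,
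\[
\tau_j(t)=0\quad\Longrightarrow\quad\delta_{n,j}(u_t)>0.
\]
\end{definition}

In other words, switching off the $j$-th parameter removes the maximum from the $j$-th arc.

\begin{observation}\label{obs:open}
Steering depends only on the set of maximum points of each $u_t$. It also persists under continuous perturbations of $u$ that are small enough, uniformly on $X\times\T$. Indeed, $\delta_{n,j}(u_t)$ is bounded away from zero on the compact set $\{t\colon\tau_j(t)=0\}$.
\end{observation}

Set $X_n:=\Delta_1\times\cdots\times\Delta_n$, and write its points as $t=(t^1,\ldots,t^n)$, with $t^k\in\Delta_k$. The following lemma is of Knaster--Kuratowski--Mazurkiewicz type, and the map in its proof is the one used by Nash \cite{Nash}.

\begin{lemma}\label{lem:tie}
Suppose that, for each $k\le n$, the coordinate $t^k$ of $t\in X_n$ steers a function $u^k_t$. Then there is $t\in X_n$ such that $\delta_{k,j}(u_t^k)=0$ for all $1\le j\le k\le n$.
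\end{lemma}

\begin{proof}
Put $S_k(t):=\sum_{j=1}^k\delta_{k,j}(u^k_t)$. The formula
\[
t^k_j\longmapsto\frac{t^k_j+\delta_{k,j}(u^k_t)}{1+S_k(t)}
\]
defines a continuous self-map of $X_n$. By Brouwer's theorem it has a fixed point $t$, and there $\delta_{k,j}(u^k_t)=t^k_jS_k(t)$ for all $j$ and $k$. Fix $k$. Some arc $A_{k,j}$ contains a maximum point of $u^k_t$. For this $j$ we have $\delta_{k,j}(u^k_t)=0$, and so $t^k_j\neq0$ by steering. Hence $S_k(t)=0$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

We first construct an admissible family with $n$ adjustable peaks on one circle.

\begin{proposition}[One circle]\label{prop:block}
For each $n\geq2$, there are an admissible family $(q_t)_{t\in\Delta_n}$ and a continuous function $\sigma\colon\Delta_n\to\C\setminus\{0\}$ such that $t$ steers $|\widehat q_t(\sigma(t)\zeta)|$.
\end{proposition}

\begin{proof}
Let $\omega_k:=e^{2\pi ik/n}$. For $t\in\Delta_n$, consider the Lagrange polynomial
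\[
L_t(z):=\sum_{k=1}^n\frac{t_k}{n}\sum_{m=0}^{n-1}\Big(\frac z{\omega_k}\Big)^m
=\sum_{k=1}^n t_k\,\frac{\omega_k(z^n-1)}{n(z-\omega_k)}.
\]
It satisfies $L_t(\omega_k)=t_k$ and $|L_t(z)|\le\max\{1,|z|\}^{n-1}$. For $0<\eta\le1/n$, set
\begin{equation}\label{eq:E}
E_t(z):=z^{2n}+2z^n+\eta z^nL_t(z).
\end{equation}
The quotient $E_t'(z)/(2nz^{n-1})$ is a monic polynomial of degree $n$, which tends to $z^n+1$ as $\eta\to0$, uniformly in $t$. So, for small $\eta$, the non-zero critical points of $E_t$ are close to solutions of $z^n=-1$, and their critical values are close to $-1$. As $E_t(0)=0$, we can fix $\eta$ so that
\begin{equation}\label{eq:cv}
|v+1|\le1\quad\text{for every critical value $v$ of every $E_t$.}
\end{equation}

We claim that $t$ steers $\Rea E_t(\zeta)$. Suppose that $t_j=0$ and $\zeta\in A_{n,j}$, and put $x:=|\zeta^n-1|$. For $k\neq j$ we have $|\zeta-\omega_k|\geq2\sin(\pi/(2n))\geq2/n$, and so $|L_t(\zeta)|\le x/2$. Since $2\Rea\zeta^n=2-x^2$, it follows that
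\[
\Rea E_t(\zeta)\le3-x^2+\frac{\eta x}2\le3+\frac{\eta^2}{16}<3+\frac\eta n.
\]
On the other hand, $t_k\geq1/n$ for some $k$, and then $E_t(\omega_k)=3+\eta t_k\geq3+\eta/n$. This proves the claim.

Next we turn $E_t$ into an admissible polynomial. For $s\geq3$, put $K:=s^{2n}$ and $a:=se^{i\pi/(2n)}$, so that $a^{2n}=-K$. Define
\[
\alpha(w):=a(1-w)+\frac ws,
\qquad
q_t(w):=\frac{K+E_t(\alpha(w))}{K+E_t(1/s)}.
\]
The denominator has modulus greater than $K$, because $\Rea E_t(1/s)\geq(2-\eta)s^{-n}>0$. The map $\alpha$ is affine and non-constant, with $\alpha(0)=a$ and $\alpha(1)=1/s$. So $q_t$ has degree $2n$, and $q_t(1)=1$. At a critical point of $q_t$ the numerator is $K+v$, for a critical value $v$ of $E_t$, and \eqref{eq:cv} gives $|K+v|\le K-1+|v+1|\le K$. At $w=0$ the numerator has modulus
\[
|K+E_t(a)|=|a^n(2+\eta L_t(a))|\le3s^{2n-1}\le K.
\]
Hence $(q_t)$ is an admissible family.

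Finally, let $s\to\infty$. Then $\alpha(e^{-\zeta/a})\to\zeta$ uniformly on $\T$, and $|K+v|-K\to\Rea v$ uniformly for $v$ in bounded sets. Therefore
\[
\big|K+E_t(\alpha(e^{-\zeta/a}))\big|-K\longrightarrow\Rea E_t(\zeta)
\qquad\text{uniformly on }\Delta_n\times\T.
\]
By the claim and Observation~\ref{obs:open}, we can fix $s$ so large that $t$ steers the left-hand side. This function has the same maximum points as $|q_t(e^{-\zeta/a})|$, so the result follows with $\sigma(t):=-q_t'(1)/a$.
\end{proof}

The next proposition joins two admissible families. The new family imitates the first on bounded sets and the second at scale $N$, and its growth is bounded independently of $N$.

\begin{proposition}[Composition]\label{prop:glue}
Let $(p_t)$ and $(q_t)$ be admissible families over $X$, and put $d:=\deg p_t$ and $\lambda_t:=p_t'(1)$. Then, for all sufficiently large $N\in\N$, the polynomials
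\[
P_{N,t}(w):=p_t\big(q_t(w)^N\big)
\]
form an admissible family over $X$. Moreover, the following hold as $N\to\infty$.
\begin{enumerate}[(a)]
\item $\widehat P_{N,t}(z)\to\widehat p_t(z)$, uniformly on compact subsets of $X\times\C$.
\item $\frac1{Nd}\log^+|\widehat P_{N,t}(N\lambda_tz)|\to\log^+|\widehat q_t(z)|$, uniformly on $X\times\C$.
\item $\log^+|\widehat P_{N,t}(z)|\le C'(1+|z|)$, where $C'$ is independent of $N$, $t$ and $z$.
\end{enumerate}
\end{proposition}

\begin{proof}
By compactness, there is $\theta<1$ such that $|q_t(w)|\le\theta$ whenever $wq_t'(w)=0$. Take $N$ so large that $|p_t(w)|<1$ whenever $|w|\le\theta^N$ and $t\in X$. Suppose that $wP_{N,t}'(w)=0$. By the chain rule,
\[
p_t'\big(q_t(w)^N\big)=0,\qquad\text{or}\qquad q_t(w)=0,\qquad\text{or}\qquad wq_t'(w)=0.
\]
In the first case $P_{N,t}(w)$ is a critical value of $p_t$, and in the other two $|q_t(w)^N|\le\theta^N$. So $|P_{N,t}(w)|<1$ in every case. Since also $P_{N,t}(1)=1$, the family is admissible.

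As $P_{N,t}'(1)=N\lambda_tq_t'(1)$, we have
\begin{equation}\label{eq:key}
\widehat P_{N,t}(z)=p_t\bigg(\widehat q_t\Big(\frac z{N\lambda_t}\Big)^{N}\bigg).
\end{equation}
Now $\widehat q_t(z)=1+z+O(z^2)$ near $0$, uniformly in $t$, and $\lambda_t$ is bounded away from zero. So the argument of $p_t$ in \eqref{eq:key} tends to $e^{z/\lambda_t}$, uniformly on compact subsets of $X\times\C$. This gives (a). Next, \eqref{eq:size} and \eqref{eq:key} show that
\[
\bigg|\log^+|\widehat P_{N,t}(z)|-Nd\log^+\Big|\widehat q_t\Big(\frac z{N\lambda_t}\Big)\Big|\bigg|\le C.
\]
This gives (b) at once. Together with \eqref{eq:type}, applied to $(q_t)$, it also gives $\log^+|\widehat P_{N,t}(z)|\le C+dB|z|/|\lambda_t|$, and hence (c).
\end{proof}

We now add one circle at a time. For $k\le n$, we regard functions on $X_k$ as functions on $X_n$ that ignore the last $n-k$ factors.

\begin{proposition}[Many circles]\label{prop:induction}
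For $n\in\N$, there are admissible families $(p_{n,t})_{t\in X_n}$ and continuous functions $c_n\colon X_n\to\C$, with $|c_n|\geq n$, such that
\begin{enumerate}[(i)]
\item $\log^+|\widehat p_{n,t}(z)|<\varphi(|z|)$ for all $t\in X_n$ and $z\in\C$;
\item for each $k\le n$, the coordinate $t^k$ steers $|\widehat p_{n,t}(c_k(t)\zeta)|$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $n=1$, take $p_{1,t}(w):=w$ and $c_1:=1$. Then $\widehat p_{1,t}(z)=e^z$, so (i) holds, and (ii) is vacuous because $\Delta_1=\{1\}$.

Suppose that stage $n$ is complete. Let $(q_t)$ and $\sigma$ be given by Proposition~\ref{prop:block} for $n+1$, and regard them as functions of the last coordinate of $t\in X_{n+1}$. Apply Proposition~\ref{prop:glue} over $X_{n+1}$, with $p_t=p_{n,t}$. We show that, for every large $N$, we can take
\[
p_{n+1,t}:=P_{N,t}\qquad\text{and}\qquad c_{n+1}(t):=N\lambda_t\sigma(t).
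\]
Clearly $|c_{n+1}|\geq n+1$ for large $N$.

Since $\varphi(r)/r\to\infty$, part (c) provides $R$, independent of $N$, such that $\widehat P_{N,t}$ satisfies (i) for $|z|\geq R$. On the compact set $X_{n+1}\times\{|z|\le R\}$, the strict inequality (i) passes from $\widehat p_{n,t}$ to $\widehat P_{N,t}$ for large $N$, by (a).

The functions $c_1,\ldots,c_n$ are bounded. So, by (a) and Observation~\ref{obs:open}, property (ii) persists for $k\le n$ when $N$ is large.

It remains to treat $k=n+1$. If $p$ is admissible, then $M(r,\widehat p)>1$ for all $r>0$, by the maximum principle. Hence $|\widehat p|$ and $\log^+|\widehat p|$ have the same maximum points on each circle about $0$. In particular, $t^{n+1}$ steers $\log^+|\widehat q_t(\sigma(t)\zeta)|$. By (b) and Observation~\ref{obs:open}, for large $N$ it steers $\frac1{Nd}\log^+|\widehat P_{N,t}(c_{n+1}(t)\zeta)|$, and therefore also $|\widehat P_{N,t}(c_{n+1}(t)\zeta)|$.
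\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{prop:induction}(ii) and Lemma~\ref{lem:tie}, for each $n$ there is $t(n)\in X_n$ such that $f_n:=\widehat p_{n,t(n)}$ and $b_{n,k}:=c_k(t(n))$ satisfy
\begin{equation}\label{eq:ties}
\delta_{k,j}\big(|f_n(b_{n,k}\zeta)|\big)=0\qquad\text{for }1\le j\le k\le n.
\end{equation}
The functions $f_n$ are locally uniformly bounded, by Proposition~\ref{prop:induction}(i), and $b_{n,k}$ lies in the compact set $c_k(X_k)$. By Montel's theorem and a diagonal argument, we may pass to a subsequence along which $f_n$ converges locally uniformly to an entire function $f$, and $b_{n,k}\to b_k$ for every $k$. Then $f(0)=f'(0)=1$ and $\log M(r,f)\le\varphi(r)$ for all $r$. By Lemma~\ref{lem:limit}, the singular values of $f$ lie in $\overline\D$.

Letting $n\to\infty$ in \eqref{eq:ties}, we see that each of the arcs $A_{k,1},\ldots,A_{k,k}$ contains a maximum point of $|f(b_k\zeta)|$. No point lies in more than two of these arcs, so $v_f(|b_k|)\geq k/2$. Since $|b_k|\geq k$, we conclude that $\limsup_{r\to\infty}v_f(r)=\infty$.

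Finally, suppose that $f$ were a polynomial, necessarily of degree $m\geq1$. As $f(0)\neq0$, the function $|f(re^{i\theta})|^2-M(r,f)^2$ would be a trigonometric polynomial in $\theta$ of degree exactly $m$, and so $v_f(r)\le2m$ for all $r>0$. Thus $f$ is transcendental, and $f\in\B$.
\end{proof}

\end{document}
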